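\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DSL}{\mathsf{DSL}}
\newcommand{\Flag}{\mathsf{Flag}}
\newcommand{\Et}{\mathsf{Et}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sm}{\setminus}
\renewcommand{\hat}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Priestley duality for all distributive skew lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Priestley duality from strongly distributive skew lattices to the whole variety of distributive skew lattices, with all homomorphisms. The dual objects are sheaves of posets, called flag sheaves, on the convex subsets of a Priestley space $X$. Symmetry of the algebra corresponds to the flag sheaf being a sheaf on $X\times X$. For finite $X$, flag sheaves are classified by successive, unconstrained choices of covering spaces.

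We also determine how far sheaves of sets suffice. \'Etal\'e spaces over $\{(p,q):q\not\leq p\}$ are dual to the left-handed distributive skew lattices that are bounded, symmetric and order-closed. A variety that is not order-closed has subdirectly irreducible members with arbitrarily many $\D$-classes.
\end{abstract}
\maketitle

\section{Introduction}
A skew lattice is an algebra $(S,\wedge,\vee)$ whose operations are associative, idempotent and absorptive, but need not commute \cite{L1}. It is \emph{distributive} if it satisfies
\begin{equation}\label{eq:dist}
\begin{aligned}
x\wedge(y\vee z)\wedge x&=(x\wedge y\wedge x)\vee(x\wedge z\wedge x),\\
x\vee(y\wedge z)\vee x&=(x\vee y\vee x)\wedge(x\vee z\vee x).
\end{aligned}
\end{equation}
Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva \cite[Theorem~3.7]{BCGGK} proved that left-handed \emph{strongly} distributive skew lattices with zero, with proper homomorphisms, are dual to sheaves over local Priestley spaces. Strong distributivity adds two conditions to \eqref{eq:dist}. One is symmetry. The other, normality, requires every principal downset to be commutative.

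Normality excludes very natural examples. Let $V=V_0\supset\dots\supset V_n=0$ be a full flag in a vector space, and let $S$ be the set of subspaces complementary to some $V_i$. For $x$ complementary to $V_i$ and $y\in S$, put
\[x\wedge y=x\cap(y+V_i),\qquad y\vee x=x+(y\cap V_i).\]
This is a distributive skew lattice (Example~\ref{ex:flag}). Its principal downsets are smaller algebras of the same kind, and in general they are not commutative.

The duality of \cite{BCGGK} has been extended to non-commutative frames by Cvetko-Vah, Hemelaer and Le Bruyn \cite{CHL}, and to distributive bands by Berger and Gehrke \cite{BG}. Both extensions keep normality. In particular, the skew lattices called distributive in \cite{BG} are the strongly distributive ones. Without normality, the closest results we know are Leech's description of skew lattices with two $\D$-classes \cite{L3} and the analysis of distributive skew chains by Kinyon, Leech and Pita Costa \cite{KLP}.

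We prove that \emph{Priestley duality extends to all distributive skew lattices} (Theorem~\ref{th:main} and Corollary~\ref{cor:all}). Normality, symmetry, left-handedness, the zero and properness are all dropped. The dual object assigns a poset to each clopen convex subset of a Priestley space $X$. We then describe these objects in three ways.

First, they are sheaves on the space of pairs of points exactly when the algebra is symmetric. Second, if the algebra is also order-closed, they reduce to plain \'etal\'e spaces over $\{(p,q):q\not\leq p\}$. The theorem of \cite{BCGGK} is the case where $X$ has a greatest point $\top$ and all stalks off the row $q=\top$ are singletons. Third, for finite $X$ and with no further assumption, they are obtained by iterating covering spaces (Theorem~\ref{th:cover}). We also show that order-closedness marks the limit of representations by stalks with boundedly many $\D$-classes (Theorem~\ref{th:sharp}).

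Sections~\ref{s:alg} and~\ref{s:sheaves} introduce the categories and state the main theorem. Sections~\ref{s:toalg}--\ref{s:tosheaf} pass between sheaves and algebras, and Section~\ref{s:proof} completes the proof. Section~\ref{s:cover} treats coverings and sharpness. Section~\ref{s:conc} lists what remains open.

\section{The category $\DSL$ of distributive skew lattices}\label{s:alg}
Our general reference is \cite{Book}.

\subsection{Skew lattices}
A \emph{skew lattice} is a non-empty set with two associative idempotent operations satisfying
\[x\wedge(x\vee y)=x\vee(x\wedge y)=(y\vee x)\wedge x=(y\wedge x)\vee x=x.\]
It is partially ordered by $x\leq y$ iff $x\wedge y=x=y\wedge x$. It is \emph{left-handed} if $x\wedge y\wedge x=x\wedge y$, equivalently $x\vee y\vee x=y\vee x$. Reversing both operations gives the \emph{mirror image}, and mirror images of left-handed algebras are \emph{right-handed}. We write $x\mathrel{\D}y$ if $x\wedge y\wedge x=x$ and $y\wedge x\wedge y=y$, and we write $\Lg,\R$ for Green's relations of $(S,\wedge)$.

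\begin{theorem}[{\cite[1.7, 1.15]{L1}}]\label{th:leech}
The relations $\D,\R,\Lg$ are congruences. Their quotients are the maximal lattice, left-handed and right-handed images of $S$, respectively, and $S\cong S/\R\times_{S/\D}S/\Lg$.
\end{theorem}

\subsection{Symmetric and order-closed skew lattices}
A skew lattice is \emph{symmetric} if $x\wedge y=y\wedge x$ is equivalent to $x\vee y=y\vee x$. It is \emph{order-closed} if, whenever $x\mathrel{\D}x'$ and $u\mathrel{\D}u'$,
\[u\leq x,\quad u'\leq x,\quad u\leq x'\qquad\text{imply}\qquad u'\leq x'.\]
Each condition defines a variety \cite[Theorem~5.1.1 and p.~188]{Book}. A skew lattice is \emph{normal} if each $\dn x$ is a lattice. It is then order-closed, since the hypotheses above force $u=u'$. The strongly distributive skew lattices are those that are distributive, symmetric and normal \cite{L2}.

\subsection{Left-handed skew lattices}
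In left-handed algebras we write
\[xy:=x\wedge y,\qquad x+y:=y\vee x.\]
Note the reversal in the second definition. A left-handed distributive skew lattice is then a non-empty set with two associative idempotent operations satisfying
\begin{equation}\label{eq:ax}
xyx=xy,\quad x(y+x)=x,\quad (x+y)x=x,\quad x(y+z)=xy+xz,
\end{equation}
and the \emph{dual} identities, obtained by interchanging the operations. In any left-handed skew lattice,
\[u\leq x\iff xu=u\iff u+x=x,\]
\[[x]_\D\leq[y]_\D\iff xy=x\iff y+x=y.\]
Thus $xy\leq x\leq x+y$, and comparable $\D$-related elements are equal.

We call $S$ \emph{bounded} if it has a least element $0$ and a greatest element $1$. Each is then alone in its $\D$-class. The category $\DSL$ consists of bounded left-handed distributive skew lattices and homomorphisms preserving $0$ and $1$.

\section{Sheaves over Priestley spaces}\label{s:sheaves}

\subsection{Convex sets}
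For a Priestley space $X$, let $L(X)$ be its lattice of clopen downsets. By Priestley duality \cite{P}, every bounded distributive lattice is isomorphic to some $L(X)$, and every bounded homomorphism $L(Y)\to L(X)$ is $f^{-1}$ for a unique continuous monotone $f:X\to Y$. Embeddings correspond to surjections. For $S\in\DSL$ we identify $S/\D$ with $L(X)$, and call the image $\hat x\in L(X)$ of $x$ its \emph{support}.

Let $\Conv(X)$ be the set of clopen order-convex subsets of $X$. Each of them is a Priestley space.

\begin{lemma}\label{lem:convex}
Each $N\in\Conv(X)$ equals $A\sm A'$ for some $A'\subseteq A$ in $L(X)$, and intersection with $N$ maps $L(X)$ onto $L(N)$.
\end{lemma}
\begin{proof}
By convexity, $\dn N\sm N$ is a closed downset disjoint from the closed upset $\up N$. By compactness, some $A'\in L(X)$ contains the first and misses the second. Then $A'\cup B\in L(X)$ for every $B\in L(N)$. Take $A=A'\cup N$.
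\end{proof}

\subsection{The category of flag sheaves}
A \emph{flag sheaf} $P$ on $X$ is a presheaf of posets on $\Conv(X)$, with monotone restriction maps $x\mapsto x|_M$, together with \emph{support} maps $P(N)\to L(N)$, $x\mapsto\hat x$, such that:
\begin{enumerate}
\item[(F1)] the support maps are monotone and surjective, and $\hat{x|_M}=\hat x\cap M$;
\item[(F2)] for each $x\in P(N)$, restriction gives order isomorphisms
\[\dn x\to P(\hat x)\qquad\text{and}\qquad\up x\to P(N\sm\hat x).\]
\end{enumerate}
These axioms are invariant under reversing all orders and complementing supports. This justifies the appeals to duality below.

A morphism $(f,\lambda):(X,P)\to(Y,Q)$ consists of a continuous monotone map $f:X\to Y$ and monotone maps $\lambda_N:Q(N)\to P(f^{-1}N)$ that commute with restrictions and satisfy $\hat{\lambda_N(y)}=f^{-1}(\hat y)$. This defines the category $\Flag$.

\begin{example}\label{ex:flag}
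Let $X$ be a finite chain and $k$ a field. Let $P(N)$ consist of the subspaces $x\subseteq k^N$ that project isomorphically onto $k^{B}$ for some downset $B=\hat x$ of $N$, ordered by inclusion. Restrict to a downset by projecting, and to an upset by intersecting with the coordinate subspace. These two operations commute. Axiom (F2) comes from the isomorphisms $x\cong k^B$ and $k^N/x\cong k^{N\sm B}$. Section~\ref{s:toalg} turns this flag sheaf into the algebra of the introduction.
\end{example}

The word `sheaf' can be taken literally. Topologize the set of closed convex subsets of $X$ by the basis $\{C:C\subseteq N\}$, $N\in\Conv(X)$. A cover of a basic open set by basic open subsets must include that set, so every presheaf on this basis extends uniquely to a sheaf.

A much smaller space is $X^{(2)}$, the set $X\times X$ with basic open sets $N\times N$ for $N\in\Conv(X)$. We say that $P$ \emph{is a sheaf on $X^{(2)}$} if, whenever $N\times N=\bigcup_iN_i\times N_i$, restriction identifies $P(N)$ with the poset of compatible families in $\prod_iP(N_i)$. Covers of this kind come from Weiss's embedding calculus \cite{W}. Axiom (F2) is analogous to the $2$-Segal condition \cite{DK}. No results from those theories are used.

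\subsection{The category of \'etal\'e spaces over pairs}
Give
\[\Omega(X)=\{(p,q)\in X\times X:q\not\leq p\}\]
the topology induced by the product topology. It is the union of the Boolean open subspaces $A\times(X\sm A)$, $A\in L(X)$. An object of $\Et$ is a Priestley space $X$ with a surjective local homeomorphism $E\to\Omega(X)$. We write $E_{pq}$ for its stalks and $E(W)$ for its continuous sections over $W$. If $W$ is compact open, patching over a finite clopen partition shows that $E(W)\neq\emptyset$ and that every germ over $W$ extends to a section on $W$.

A morphism $(X,E)\to(Y,F)$ is a continuous monotone $f:X\to Y$ together with maps $\lambda_{pq}:F_{f(p)f(q)}\to E_{pq}$, defined when $(f(p),f(q))\in\Omega(Y)$, which form a continuous map from the pullback $(f\times f)^*F$ to $E$.

\subsection{Statement of the main theorem}

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
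\item The category $\DSL$ is dually equivalent to $\Flag$.
\item An object of $\DSL$ is symmetric if and only if its flag sheaf is a sheaf on $X^{(2)}$.
\item The full subcategory of symmetric order-closed objects of $\DSL$ is dually equivalent to $\Et$.
\end{enumerate}
\end{theorem}

Bounds and handedness are only normalizations.

\begin{corollary}\label{cor:all}
The category of all distributive skew lattices and all homomorphisms is dually equivalent to the following category. Objects are triples $(X,P,P')$, where $X$ is a Priestley space with distinct least and greatest points $\bot,\top$, and $P,P'$ are flag sheaves on $X$. Morphisms are pairs of morphisms of flag sheaves over a common map preserving $\bot$ and $\top$.

The symmetric algebras correspond to pairs of sheaves on $X^{(2)}$. The symmetric order-closed algebras correspond to pairs of surjective \'etal\'e spaces over $\Omega(X)$.
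\end{corollary}
\begin{proof}
Adjoining a new $0$ and $1$ preserves and reflects distributivity, symmetry and order-closedness. A bounded distributive $T$ arises in this way iff $L(X)\sm\{\emptyset,X\}$ is a non-empty sublattice of $L(X)=T/\D$. By compactness, this means that $X$ has distinct least and greatest points. A bounded homomorphism sends old elements to old elements iff its dual map preserves these points.

By Theorem~\ref{th:leech}, $T$ and its homomorphisms are determined by the factors $T/\R$ and $T/\Lg$ over $L(X)$. Conversely, in the fibre product of a left-handed and a right-handed algebra over a common lattice reflection, the projections have kernels $\R$ and $\Lg$. Moreover, $T$ lies in a given variety iff both factors do. Apply Theorem~\ref{th:main} to $T/\R$ and to the mirror image of $T/\Lg$.
\end{proof}

\section{From a flag sheaf to a skew lattice}\label{s:toalg}
Let $P$ be a flag sheaf. If $x\in P(N)$ has support $N$, then (F2) gives $\dn x=P(N)$. So $P(N)$ has a greatest element $1$, the only element of full support. Dually it has a least element $0$, the only element of empty support. In particular $x|_{\hat x}=1$ and $x|_{N\sm\hat x}=0$ for all $x\in P(N)$.

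For $x,y\in P(N)$, axiom (F2) gives unique elements $xy$ and $x+y$ with
\begin{equation}\label{eq:ops}
xy\leq x,\quad (xy)|_{\hat x}=y|_{\hat x};\qquad
x+y\geq x,\quad (x+y)|_{N\sm\hat x}=y|_{N\sm\hat x}.
\end{equation}
Restriction maps and the components $\lambda_N$ of morphisms preserve these conditions, so they preserve both operations. They also preserve $0$ and $1$. Taking supports in \eqref{eq:ops} gives $\hat{xy}=\hat x\cap\hat y$ and $\hat{x+y}=\hat x\cup\hat y$.

\begin{proposition}\label{prop:alg}
Each $P(N)$ is an object of $\DSL$. Its natural order is the given order, and its lattice reflection is the support map.
\end{proposition}
\begin{proof}
By \eqref{eq:ops}, $u\leq x$ is equivalent to $xu=u$ and to $u+x=x$. Also $xy=x$ iff $y|_{\hat x}=1$ iff $\hat x\subseteq\hat y$. Hence $xx=x$, $(x+y)x=x$, $1y=y=y1$ and $y+1=1$.

The set $\dn x$ is closed under both operations. Indeed, let $u,v\leq x$. Then $uv\leq u\leq x$. Both $u+v$ and $x$ lie in $\up u$, and their restrictions to $N\sm\hat u$ are $v|_{N\sm\hat u}\leq x|_{N\sm\hat u}$. So $u+v\leq x$ by (F2).

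Consequently both sides of each of the equations
\[(xy)z=x(yz),\quad (xy)x=xy,\quad x(y+x)=x,\quad x(y+z)=xy+xz\]
lie in $\dn x$. By (F2) it suffices to check them after restricting to $\hat x$. There $x$ becomes $1$, and they hold by the first paragraph. The dual identities follow dually. The first paragraph also identifies the order and the relation $\D$.
\end{proof}

Thus $(X,P)^\star=P(X)$ and $(f,\lambda)^\star=\lambda_Y$ define a contravariant functor from $\Flag$ to $\DSL$.

\section{Reconstructing a flag sheaf from its dual algebra}\label{s:recon}
Let $S\in\DSL$, $S/\D=L(X)$ and $N\in\Conv(X)$. Let $\theta_N$ be the congruence generated by the pairs $(u,0)$ with $\hat u\cap N=\emptyset$ and the pairs $(z,1)$ with $N\subseteq\hat z$. The next lemma is modelled on \cite[Lemma~5.1]{BCGGK}.

\begin{lemma}\label{lem:kernel}
For a flag sheaf $P$, the restriction $P(X)\to P(N)$ is surjective with kernel $\theta_N$. If $u,z\in P(X)$ satisfy $\hat u\subseteq\hat z$ and $N=\hat z\sm\hat u$, then
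\begin{equation}\label{eq:agree}
x|_N=y|_N\iff z(u+x)=z(u+y).
\end{equation}
\end{lemma}
\begin{proof}
Such $u,z$ exist by Lemma~\ref{lem:convex}. The maps $P(X)\to P(\hat z)\to P(N)$ are onto, by (F2) for $z$ and for $u|_{\hat z}$. The kernel contains the generators of $\theta_N$.

Suppose $x|_N=y|_N$. The restrictions of $u+x$ and $u+y$ to $\hat z$ lie above $u|_{\hat z}$ and agree on $N$, so they are equal. Hence $z(u+x)=z(u+y)$. In turn, this equation implies $x\mathrel{\theta_N}y$, since $u\mathrel{\theta_N}0$ and $z\mathrel{\theta_N}1$.
\end{proof}

\begin{proposition}\label{prop:ff}
The functor $(-)^\star$ is full and faithful.
\end{proposition}
\begin{proof}
Let $h:Q(Y)\to P(X)$ be a morphism in $\DSL$. It induces $f^{-1}$ on lattice reflections for a unique $f:X\to Y$. It sends the generators of $\theta_N$ to generators of $\theta_{f^{-1}N}$. By Lemma~\ref{lem:kernel}, there are unique maps $\lambda_N:Q(N)\to P(f^{-1}N)$ with $\lambda_N(y|_N)=h(y)|_{f^{-1}N}$. They are homomorphisms, hence monotone, and the formula shows that they respect restrictions and supports. So $(f,\lambda)$ is the unique morphism with $(f,\lambda)^\star=h$.
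\end{proof}

\section{From a distributive skew lattice to a flag sheaf}\label{s:tosheaf}
Distributivity enters through the known fact that $y\mapsto xy$ is a homomorphic retraction onto $\dn x$, and dually \cite[\S1]{KLP}. This is immediate from \eqref{eq:ax}.

\begin{proposition}\label{prop:ess}
Let $S\in\DSL$ and $S/\D=L(X)$. Then $P(N)=S/\theta_N$, with its natural order, defines a flag sheaf with $(X,P)^\star\cong S$.
\end{proposition}
\begin{proof}
If $M\subseteq N$ then $\theta_N\subseteq\theta_M$, which gives the restriction maps. The congruence $\theta_X$ is trivial. The map $x\mapsto\hat x\cap N$ induces a surjective homomorphism $P(N)\to L(N)$, so (F1) holds.

The kernel of this homomorphism is $\D$. To see this, write $N=\hat z\sm\hat u$ with $\hat u\subseteq\hat z$. If $\hat x\cap N=\hat y\cap N$, then $z(u+x)$ and $z(u+y)$ have the same support in $X$. So they are $\D$-related, and they are $\theta_N$-congruent to $x$ and $y$.

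Now let $x\in P(N)$ have support $B$. The kernel of $P(N)\to P(B)$ is generated by pairs $(v,0)$ and $(w,1)$ with $\hat v\cap B=\emptyset$ and $B\subseteq\hat w$. For these pairs $xv=0=x0$ and $xw=x=x1$. So this kernel is contained in the kernel of the retraction $y\mapsto xy$, and $\dn x\to P(B)$ is injective. It is surjective because $x|_B=1$, whence $(xy)|_B=y|_B$. A bijective homomorphism is an order isomorphism. With the dual argument, this proves (F2).

Finally, the operations of $S$ satisfy \eqref{eq:ops}, so they are those of $(X,P)^\star$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
Propositions~\ref{prop:ff} and~\ref{prop:ess} prove Theorem~\ref{th:main}(i). For the other two parts we need to know when sections can be glued and when they are determined locally. Let $P$ be a flag sheaf on $X$, and put $S=P(X)$.

\subsection{Gluing}
Gluing is possible in every flag sheaf.

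\begin{lemma}\label{lem:patch}
Let $x,y\in P(N)$ have the same support, and let $M\in\Conv(N)$. There is $t\in P(N)$ with that support such that $t|_M=y|_M$, and $t|_K=x|_K$ for every $K\in\Conv(N)$ such that $x$ and $y$ agree on $K\cap M$.
\end{lemma}
\begin{proof}
First let $M=N\sm\hat u$ be an upset. Put
\[v=(x+u)u,\qquad t=(v+y)x.\]
Then $\hat v=\hat u$ and $\hat t=\hat x$. On $M$ we have $v=0$, so $t=yx=y$ there. Since $v,x\leq x+u$, we have $v+x\leq x+u$. The supports are equal, so $v+x=x+u$. If $x$ and $y$ agree on $K\cap M=K\sm\hat v$, then $v+y=v+x$ on $K$ by \eqref{eq:ops}. Hence $t=(x+u)x=x$ on $K$.

The case of a downset is dual. In general, write $M=U\cap A$ with $U$ a clopen upset and $A$ a clopen downset of $N$. Apply the downset case to $x,y,A$ to get $t'$, and the upset case to $x,t',U$ to get $t$. Then $t=t'=y$ on $M$. If $x=y$ on $K\cap M$, then $t'=x$ on $K\cap U$, and so $t=x$ on $K$.
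\end{proof}

\begin{lemma}\label{lem:crt}
Let $B\in L(N)$ and $M_1,\dots,M_k\in\Conv(N)$. Suppose that the elements $x_i\in P(M_i)$ have supports $B\cap M_i$ and agree on overlaps. Then some $x\in P(N)$ with support $B$ restricts to every $x_i$.
\end{lemma}
\begin{proof}
Fix $w\in P(N)$ with support $B$. This settles $k=0$. By induction, let $x$ work for all $i<k$. By Lemma~\ref{lem:kernel}, $x_k$ extends to some $y_0\in P(N)$. Then $y=y_0w+w$ has support $B$, and it restricts to $x_k$ because $w|_{M_k}\mathrel{\D}x_k$. For $i<k$, the elements $x$ and $y$ agree on $M_i\cap M_k$. Apply Lemma~\ref{lem:patch} with $M=M_k$.
\end{proof}

\subsection{Symmetry and pairs of points}\label{ss:sym}
Write $\langle p,q\rangle$ for the convex hull of $\{p,q\}$. The following lemma is the reason that pairs of points suffice.

\begin{lemma}\label{lem:pair}
Let $N$ be finite and $P(N)$ symmetric. Suppose that $x\neq y$ in $P(N)$ have the same support $B$ and agree on every proper convex subset of $N$. Then $N=\langle p,q\rangle$ for some $p\in B$ and $q\in N\sm B$.
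\end{lemma}
\begin{proof}
Since $x\neq y$, we have $B\neq\emptyset,N$. Suppose $B$ has distinct minimal points $p_1,p_2$. Choose $u\leq x$ and $v\leq y$ with supports $\{p_1\}$ and $\{p_2\}$. Then $uv=0=vu$, so $u+v=v+u$. As $x$ and $y$ agree off $p_1$, we have $u+y=u+x=x$. Likewise $v+x=v+y=y$. Therefore
\[x=u+y=u+v+x=v+u+x=v+x=y,\]
a contradiction. So $B$ has a least point $p$. Dually, $N\sm B$ has a greatest point $q$.

Suppose next that $B\neq\{p\}$ and that $B$ contains a maximal point $r$ of $N$. Choose $z$ with support $N\sm\{r\}$. Then $x+z=1=z+x$, so $xz=zx$. Similarly $yz=zy$. Also $zx=zy$, since $x$ and $y$ agree on $\hat z$. So $w=zx$ lies below both $x$ and $y$, and $\hat w=B\sm\{r\}$ is non-empty. As $x$ and $y$ agree on $N\sm\hat w$, (F2) gives $x=y$, again a contradiction.

Hence each point of $B\sm\{p\}$ lies below a point of $N\sm B$, and so lies between $p$ and $q$. Dually, so does each point of $N\sm B$ other than $q$.
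\end{proof}

We shall twice use the following \emph{reduction to finite $X$}. Suppose finitely many elements of $S$ and finitely many sets $N=\hat z\sm\hat u$ are given, with $\hat u\subseteq\hat z$. The supports of those elements and of all the $u,z$ generate a finite bounded sublattice of $L(X)$. Its preimage $S_0$ is a subalgebra of $S$. Let $(X_0,P_0)$ be the dual of $S_0$. Then $X_0$ is finite, the induced map $X\to X_0$ is surjective, and each given $N$ is the preimage of a convex set $N_0$. By \eqref{eq:agree}, two elements of $S_0$ agree on $N$ iff they agree on $N_0$.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $S$ be symmetric, and let $N\times N=\bigcup_iN_i\times N_i$. Every $P(M)$ is a quotient of $S$, hence symmetric, so we may take $N=X$. By compactness there is a finite subcover.

Suppose $x,y\in S$ agree on the members of that subcover. Then $\hat x=\hat y$. To prove $x=y$ we may assume that $X$ is finite. If $x\neq y$, choose a minimal convex set on which they differ. By Lemma~\ref{lem:pair} it has the form $\langle p,q\rangle$, so it is contained in a member of the subcover. This is a contradiction. Thus equality is local. So is the order, because $x\leq y$ means $yx=x$.

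Given a compatible family $(x_i)$, the set $B=\bigcup_i\hat{x_i}$ satisfies $B\cap N_i=\hat{x_i}$. It is clopen, and it is a downset because any two points lie in a common $N_i$. Lemma~\ref{lem:crt} gives an $x$ that restricts to $x_i$ on the finite subcover. For any other $j$, locality of equality on $N_j$ gives $x|_{N_j}=x_j$.

Conversely, assume that equality is local, and let $xy=yx=w$. Both $x+y$ and $y+x$ lie in $\up w$. To compare them we may restrict to $X\sm\hat w$, and so assume $\hat x\cap\hat y=\emptyset$. Then any two points lie together in one of
\[X\sm\hat x,\qquad X\sm\hat y,\qquad\hat x\cup\hat y.\]
On these sets both sums restrict to $y$, to $x$ and to $1$, respectively. So $x+y=y+x$. The reverse implication is dual.
\end{proof}

\subsection{From an \'etal\'e space to a skew lattice}
For $(X,E)\in\Et$, put
\[P_E(N)=\bigsqcup_{B\in L(N)}E\bigl(B\times(N\sm B)\bigr),\]
where the summand indexed by $B$ has support $B$. Restriction is restriction of sections. Let $x\leq y$ mean that $\hat x\subseteq\hat y$ and that the sections agree on their common domain $\hat x\times(N\sm\hat y)$. This is a partial order, and (F1) holds.

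An element $y\leq x$ with a given support is prescribed on $\hat y\times(N\sm\hat x)$ and arbitrary on $\hat y\times(\hat x\sm\hat y)$. The prescribed parts of any two such elements agree. So $\dn x\cong P_E(\hat x)$, and the other half of (F2) is dual.

Let $E^\star=P_E(X)$. By \eqref{eq:ops}, its operations obey one rule:
\begin{quote}
$(*)$\quad At each point of its domain, each of $xy$ and $x+y$ takes the value of $x$ if $x$ is defined there, and the value of $y$ otherwise.
\end{quote}
The algebra $E^\star$ is symmetric, since equality in $P_E$ is local on $X^{(2)}$. It is order-closed, since the three hypotheses of that condition make $u,u',x,x'$ all agree on $\hat u\times(X\sm\hat x)$.

A morphism $(f,\lambda):(X,E)\to(Y,F)$ gives a map $h:F^\star\to E^\star$ by
\begin{equation}\label{eq:mor}
\hat{h(y)}=f^{-1}(\hat y),\qquad h(y)(p,q)=\lambda_{pq}\bigl(y(f(p),f(q))\bigr).
\end{equation}
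This is a homomorphism by $(*)$, and we obtain a contravariant functor $\Et\to\DSL$.

\subsection{From a skew lattice to an \'etal\'e space}
Let $S=P(X)$ again be any object of $\DSL$. For $(p,q)\in\Omega(X)$ put $S^{pq}=\{x:p\in\hat x,\ q\notin\hat x\}$. Let $\sim_{pq}$ be the equivalence relation on $S^{pq}$ generated by two kinds of steps:
\[x\leq y;\qquad\qquad x|_N=y|_N\ \text{ for some $N\in\Conv(X)$ containing $p,q$}.\]
A finite chain of steps that is valid at $(p,q)$ is valid on a neighbourhood of $(p,q)$. So the sets $S^{pq}/{\sim_{pq}}$ are the stalks of a surjective \'etal\'e space $S_\star$ in which each
\[s_x:\hat x\times(X\sm\hat x)\to S_\star,\qquad s_x(p,q)=[x]_{\sim_{pq}},\]
is a continuous section. Define $\phi:S\to(S_\star)^\star$ by $\phi(x)=s_x$, with support $\hat x$.

\begin{proposition}\label{prop:onto}
The map $\phi$ is a surjective homomorphism.
\end{proposition}
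\begin{proof}
Let $xy\in S^{pq}$. If $x\in S^{pq}$, then $xy\sim_{pq}x$ because $xy\leq x$. Otherwise $p,q\in\hat x$, and $xy\sim_{pq}y$ because the two agree on $\hat x$. Sums are treated dually. This is the rule $(*)$, so $\phi$ is a homomorphism.

Fix $A\in L(X)$, and put $W=A\times(X\sm A)$ and $\Sigma=\{s_x:\hat x=A\}$. Every germ $s_y(p,q)$ over $W$ is attained by a member of $\Sigma$, namely $s_{yx+x}$ for any $x$ with support $A$.

Call a clopen set $V\subseteq W$ \emph{good} if, for all $s,s'\in\Sigma$, the section equal to $s$ on $V$ and to $s'$ elsewhere is in $\Sigma$. Good sets are closed under complements and intersections. Let $\hat x=\hat{x'}=A$ and $u\in S$. By $(*)$, $s_{xu+x'}$ equals $s_x$ where $p\in\hat u$, and equals $s_{x'}$ elsewhere. Similarly, $s_{(x+u)x'}$ equals $s_x$ where $q\notin\hat u$, and equals $s_{x'}$ elsewhere. The sets defined by these conditions generate the clopen algebra of $W$, so every clopen set is good.

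Any continuous section over $W$ agrees locally with members of $\Sigma$. By compactness, it is patched from finitely many of them along clopen sets. Hence it belongs to $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:inj}
If $S$ is symmetric and order-closed, then $\phi$ is injective.
\end{proposition}
\begin{proof}
Suppose $\phi(x)=\phi(y)$ and $x\neq y$. Put $A=\hat x=\hat y$. By compactness, finitely many chains witness $x\sim_{pq}y$ for all $(p,q)\in A\times(X\sm A)$. By the reduction in \S\ref{ss:sym}, we may assume that $X$ is finite.

Choose a minimal convex set $C$ on which $x$ and $y$ differ. By Lemma~\ref{lem:pair}, $C=\langle p,q\rangle$ with $p\in A$ and $q\notin A$. Restrict a chain witnessing $x\sim_{pq}y$ to $C$, and keep the names $x,y$ for the restrictions. Steps of the second kind become equalities. So $x$ and $y$ lie in one connected component of the poset
\[Z=\{w\in P(C):p\in\hat w,\ q\notin\hat w\}.\]
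Call $w\in Z$ \emph{low} if $\hat w=\{p\}$, and \emph{high} if $\hat w=C\sm\{q\}$. Every element of $Z$ lies above a low element and below a high one.

We claim that each low element lies below every high element of its component. For $w\in Z$, choose a low $b\leq w$, and let $H(w)$ be the set of high elements above $b$. Any two choices of $b$ have a common high upper bound. Since the quotient $P(C)$ of $S$ is order-closed, they give the same set. It follows that $H(w)=H(w')$ whenever $w\leq w'$, so $H$ is constant on components. As $t\in H(t)$ for each high $t$, the claim follows.

Now take a low $b$ and a high $t\geq x$. The low elements $xb$ and $yb$ lie below $t$ by the claim. They agree on $\hat t\subsetneq C$, because $x$ and $y$ do. Hence $xb=yb$ by (F2). So $x$ and $y$ lie above a common low element and agree on $C\sm\{p\}$. By (F2) they are equal, contrary to the choice of $C$.
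\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Propositions~\ref{prop:onto} and~\ref{prop:inj} give essential surjectivity. We next show that, in $E^\star$,
\begin{equation}\label{eq:stalk}
x\sim_{pq}y\iff x(p,q)=y(p,q).
\end{equation}
Both kinds of steps preserve the value at $(p,q)$, which gives the forward implication. For the converse, replace $y$ by $yx+x\sim_{pq}y$, so that $\hat y=\hat x$. Then $x$ and $y$ agree on a clopen neighbourhood $V$ of $(p,q)$ in their domain. By Proposition~\ref{prop:onto}, the section equal to $s_y$ on $V$ and to $s_x$ elsewhere is $s_w$ for some $w$ with $\hat w=\hat x$. The forward implication shows that $w$ and $x$ have the same values everywhere. So $x=w\sim_{pq}y$.

Let $h:F^\star\to E^\star$ be a morphism, inducing $f:X\to Y$. By Proposition~\ref{prop:ff}, it sends steps at $(f(p),f(q))$ to steps at $(p,q)$. By \eqref{eq:stalk}, there are therefore unique maps $\lambda_{pq}$ satisfying \eqref{eq:mor}. The sections $y\circ(f\times f)$ cover $(f\times f)^*F$, and $\lambda$ takes them to the continuous sections $h(y)$. So $\lambda$ is continuous, and the functor is full and faithful.
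\end{proof}

\begin{remark}
To recover \cite[Theorem~3.7]{BCGGK}, let $S$ be left-handed, distributive, symmetric and order-closed, with a zero. Adjoin a new $1$ and let $(X,E)$ be the dual, so that $X$ has a greatest point $\top$. Since $\dn x\cong P_E(\hat x)$, the algebra $S$ is normal iff $P_E(A)$ is a lattice for every clopen downset $A\neq X$. This holds iff $E_{pq}$ is a singleton whenever $q\neq\top$. Such an $E$ is the direct image of an arbitrary surjective \'etal\'e space on the closed subspace $(X\sm\{\top\})\times\{\top\}$ of $\Omega(X)$, which is the local Priestley space of \cite{BCGGK}. The rule $(*)$ becomes restriction and override, and properness becomes $f^{-1}(\top)=\{\top\}$.
\end{remark}

\section{Coverings and the limit of \'etal\'e duality}\label{s:cover}

\subsection{Flag sheaves on finite posets}
A \emph{covering} of posets is a monotone surjection $\pi$ that induces order isomorphisms $\dn z\to\dn\pi(z)$ and $\up z\to\up\pi(z)$ for all $z$. These are the surjective covering spaces of the order complex. One-sided coverings are used for bands in \cite{BG}. For a bounded poset $Z$, write $Z^\circ=Z\sm\{0,1\}$.

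Let $N$ be a finite non-empty poset. Suppose $P$ is given on the proper convex subsets of $N$ and satisfies the axioms there. Let $\partial P(N)$ be the set of pairs $(B,(x_M)_{M\subsetneq N})$ in which $B\in L(N)$, each $x_M\in P(M)$ has support $B\cap M$, and the $x_M$ are compatible with restriction. Order this set componentwise.

\begin{theorem}\label{th:cover}
The extensions of $P$ to a flag sheaf on $N$ correspond, up to isomorphism, to the coverings of $\partial P(N)^\circ$. The poset $P(N)$ is the covering poset with $0$ and $1$ adjoined.
\end{theorem}
\begin{proof}
We first show that $\partial P(N)$ is itself an extension, with the projections as supports and restrictions. For each proper convex $M$, the map $P(M)\to\partial P(M)$ is onto by Lemma~\ref{lem:crt}. So, given $B$, we can choose compatible $x_M$ in order of increasing size of $M$. This gives (F1).

Let $x=(B,(x_M))$. If $B=N$, then $x$ is the greatest element. Otherwise, for $w\in P(B)$ let $y_M$ be the unique element below $x_M$ that restricts to $w|_{B\cap M}$. By uniqueness, the $y_M$ are compatible. The map $w\mapsto(\hat w,(y_M))$ is then a monotone inverse of $\dn x\to P(B)$. The other half of (F2) is dual.

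For any extension, the canonical map $\pi:P(N)\to\partial P(N)$ preserves supports and is onto by Lemma~\ref{lem:crt}. In the sequence $\dn x\to\dn\pi(x)\to P(\hat x)$, the second map is an isomorphism. So the first is an isomorphism iff the composite is. The same holds for upsets. Hence (F2) says exactly that $P(N)^\circ\to\partial P(N)^\circ$ is a covering. Conversely, given a covering, adjoin bounds and define supports and restrictions through $\pi$. Then (F1) is inherited, and (F2) holds by the same argument.
\end{proof}

Thus every object of $\DSL$ with finite lattice reflection is built by running through the convex subsets of $X$ in order of size and choosing a covering at each. Every sequence of choices is allowed.

If $X$ is a three-element chain, then $\partial P(X)^\circ$ is a complete bipartite graph. Its coverings give Leech's description \cite{L3} of left-handed skew lattices with two $\D$-classes. If $X$ is a three-element antichain and $P=L$ on proper subsets, then $\partial P(X)^\circ$ is a hexagon. Its connected $n$-fold cover gives a distributive skew lattice with $6n+2$ elements, which by Lemma~\ref{lem:pair} is not symmetric for $n\geq2$.

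\begin{corollary}
Let $X$ be finite. A function $c$ on $L(X)$ gives the sizes of the $\D$-classes of a finite symmetric object of $\DSL$ with lattice reflection $L(X)$ if and only if
\[c(A)=\prod_{p\in A,\ q\notin A}n_{pq}\]
for some positive integers $n_{pq}$, $(p,q)\in\Omega(X)$.
\end{corollary}
\begin{proof}
For sufficiency, take $E^\star$ with $|E_{pq}|=n_{pq}$. For necessity, count the elements with support $A$ by choosing their restrictions to the convex sets $N$ in order of size. By Lemma~\ref{lem:pair}, the choice is unique unless $N=\langle p,q\rangle$ with $p\in A$ and $q\notin A$.

If $p$ and $q$ are incomparable, the number of choices is the number $n_{pq}$ of elements of $P(N)$ with support $\{p\}$. If $p<q$, every proper convex subset of $N$ misses $p$ or $q$. So in $\partial P(N)$, every element with support $\{p\}$ lies below every element with support $N\sm\{q\}$. Hence $\partial P(N)^\circ$ is connected, and the covering has a constant degree $n_{pq}$.
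\end{proof}

\subsection{Sharpness}
For a non-empty set $T$, let $K_T=E^\star$, where $X=\{p,q\}$ is an antichain, $E_{pq}=T$ and $E_{qp}$ is a singleton. For $|T|=2$, this is the left-handed five-element algebra $\mathbf{NC}_5$ of \cite{CKLS}.

\begin{theorem}\label{th:sharp}\leavevmode
\begin{enumerate}
\item A skew lattice is distributive, symmetric and order-closed iff it embeds in a product of copies of $\mathbf{NC}_5$ and its mirror image.
\item If a variety of skew lattices has a member that is not order-closed, then for every cardinal $\kappa$ it has a subdirectly irreducible member with at least $\kappa$ $\D$-classes.
\end{enumerate}
Hence the algebras in {\rm(i)} form the largest residually small variety of symmetric distributive skew lattices.
\end{theorem}
\begin{proof}
(i) The three conditions define a variety containing both algebras. For the converse, the proof of Corollary~\ref{cor:all} shows that it suffices to embed each $E^\star$. Evaluation at $(p,q)$, together with the trace of the support on $\{p,q\}$, is a homomorphism $E^\star\to K_{E_{pq}}$ by $(*)$. These maps, with the homomorphisms to the two-element lattice, separate elements. Finally, maps $T\to\{1,2\}$ induce homomorphisms $K_T\to\mathbf{NC}_5$ that separate elements.

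(ii) By Theorem~\ref{th:leech} and mirror symmetry, we may assume that the given member is left-handed. Take $\D$-classes $A>B$ and elements $x_0,x_1\in A$, $u_0,u_1\in B$ with $u_j\leq x_i$ for $(i,j)\neq(1,1)$ and $u_1\not\leq x_1$. Following \cite{L3}, form the cosets $A_i=B+x_i$ and $B_j=Au_j$, which contain $x_i$ and $u_j$. For $a\in A_i$ and $v\in B_j$,
\[av=au_j,\qquad v+a=v+x_i,\]
and all other products and sums in the union of these cosets return their first argument. The four cosets are disjoint. For instance, $a\in A_0\cap A_1$ would give $x_0=u_0+a=x_1$.

Each element of $A_i$ is thus comparable with exactly one element of $B_j$, and conversely. So the comparability graph covers a $4$-cycle. The component $T$ of $x_0$ is a subalgebra, and it is a non-trivial cover since $u_1\not\leq x_1$. We can therefore label its elements $a_{i,c}$ and $b_{j,c}$, with $i,j\in\{0,1\}$ and $c$ in a non-trivial cyclic group with generator $1$, so that
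\[a_{i,c}\,b_{j,d}=b_{j,\,c+ij},\qquad b_{j,d}+a_{i,c}=a_{i,\,d-ij}.\]
Call the letter and first index of an element its \emph{type}, and the second index its \emph{weight}. The type of a product or sum depends only on the types of the arguments. Its weight is the weight of the first argument plus a function of those types.

Let $U\subseteq T^\kappa$ consist of the tuples equal to $b_{0,0}$ in all but finitely many places. Identify two tuples if they have the same types everywhere and the same total weight. By the last paragraph this is a congruence $\sigma$. Let $\iota_k:T\to U/\sigma$ be the homomorphism that inserts an element in place $k$. The elements $\beta_0=\iota_k(b_{0,0})$ and $\beta_1=\iota_k(b_{0,1})$ are distinct and independent of $k$. By Zorn's lemma, there is a congruence on $U/\sigma$ maximal among those separating them. The resulting quotient $Q$ is subdirectly irreducible.

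Suppose $\iota_k(a_{0,0})\mathrel{\D}\iota_l(a_{0,0})$ in $Q$ for some $k\neq l$. Then, in $Q$,
\[\iota_k(a_{0,0})=\iota_k(a_{0,0})\,\iota_l(a_{0,0})=\beta_0.\]
So the image of $\iota_k(T)$ in $Q$ lies in one $\D$-class, and comparable elements of $T$ have equal images. As $T$ is connected, $\beta_0=\beta_1$ in $Q$, a contradiction. Hence $Q$ has at least $\kappa$ $\D$-classes.
\end{proof}

A representation with stalkwise operations embeds an algebra in the product of its stalk algebras, so a subdirectly irreducible algebra embeds in one of them. The stalk algebras have two $\D$-classes in \cite{BCGGK}, and at most four in Theorem~\ref{th:main}(iii). By Theorem~\ref{th:sharp}(ii), no such bound is possible in a variety that is not order-closed.

\section{Concluding remarks}\label{s:conc}
Theorem~\ref{th:main} holds for arbitrary Priestley spaces, but the classification by coverings is proved only for finite ones. Every object of $\DSL$ is a directed union of subalgebras to which it applies, by the reduction in \S\ref{ss:sym}. The induction itself does not carry over, since the convex subsets of an infinite space need not be well-founded. A description of all flag sheaves by monodromy data therefore remains open.

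We have also made no claim about skew lattices that fail \eqref{eq:dist} but have a distributive lattice reflection. They have a Priestley space, but Proposition~\ref{prop:alg} shows that they cannot arise from flag sheaves.

\end{document}
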